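\documentclass[oneside,a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[top=3cm, bottom=2cm, left=1.5cm, right=1.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lbb}{\mathbb{L}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GK}{\sigma^2_{GK}}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\dd}{\;{\rm d}}
\newcommand{\step}[1]{\par\medskip\textbf{\textsc{#1}}\par\smallskip}
\DeclareMathOperator{\mathm}{m}
\DeclareMathOperator{\Esup}{Esup}
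\DeclareMathOperator{\Einf}{Einf}
\DeclareMathOperator{\sgn}{sgn}

\title{Optimal conditions for the invariance under induction of the Green-Kubo formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sets on which a recurrent dynamical system can be induced without changing the Green-Kubo formula of any square-integrable observable. They are the sets whose indicator function satisfies a uniform ergodic theorem for the transfer operator. For an arbitrary set, in finite or infinite measure, we prove the invariance under the Maxwell-Woodroofe condition for the induced observable and an integrability condition on the excursions. The former condition is optimal, and the invariance may fail even when both Green-Kubo series converge absolutely.
\end{abstract}

\maketitle

Induction replaces a dynamical system by its first return map to a subset, and an observable by its sums over excursions. Let $(A,\mathm,T)$ be recurrent and ergodic, with $A$ Polish and $\mathm$ a $\sigma$-finite invariant measure, and let $0<\mathm(B)\leq+\infty$. We write
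\[
\varphi(x):=\inf\{n\geq1:\ T^n x\in B\},\qquad S_nf:=\sum_{k=0}^{n-1}f\circ T^k,
\]
and, on $B$, $T_B:=T^\varphi$ and $\Sigma_B f:=S_\varphi f$. The transfer operators of $(A,\mathm,T)$ and $(B,\mathm_{|B},T_B)$ are denoted by $\Lcal$ and $\Lcal_B$. All functions are real-valued. Kac's formula states that $\int_B\Sigma_Bf\dd\mathm=\int_Af\dd\mathm$ for $f$ non-negative or integrable. Its expected analog in degree $2$ involves Green-Kubo's formula:
\begin{equation}\label{eq:GK}
\GK(T;f):=\int_Af^2\dd\mathm+2\sum_{n\geq1}\int_Af\cdot f\circ T^n\dd\mathm .
\end{equation}
We sum this series in the sense of Ces\`aro. Thus $\GK(T;f)$ \emph{exists} if $f\in\Lbb^2$ and $n^{-1}\norm{S_nf}{2}^2$ has a finite limit, and it is then equal to this limit. When the series converges, this is its ordinary sum. We say that the Green-Kubo formula of $f$ is \emph{invariant under induction on $B$} if the existence of either side of
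\begin{equation}\label{eq:Inv}
\GK(T;f)=\GK(T_B;\Sigma_Bf)
\end{equation}
implies both the existence of the other side and the equality.

\smallskip

P\`ene and Thomine proved Equation~\eqref{eq:Inv} for some $\Z^d$-extensions of Gibbs-Markov maps, and used it to estimate hitting probabilities~\cite[Corollary~1.13]{PT20}. They later derived it for general systems from a balayage identity~\cite[Theorem~3.2]{PT21}. That theorem assumes the convergence of~\eqref{eq:GK}, the summability of the norms of both $\Lcal_B^n\Sigma_Bf$ and $\one_B\Lcal^n(\one_B\Sigma_Bf)$, and two mixing conditions. We know of no more general statement. Limit theorems can also be transferred from $T_B$ to $T$~\cite{MT,Gou}, but they concern distributions. The limit variance may then differ from the sum~\eqref{eq:GK}, as is known for Markov chains~\cite{HR,BRZ}.

\smallskip

Our main result identifies the sets for which no hypothesis on the observable is needed.

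\begin{theorem}\label{thm:Sets}
The following properties are equivalent.
\begin{enumerate}[(i)]
\item The Green-Kubo formula of every $f\in\Lbb^2(A,\mathm)$ is invariant under induction on $B$.
\item If $f\in\Lbb^1\cap\Lbb^2$ has null integral and $\GK(T;f)$ exists, then $\GK(T_B;\Sigma_Bf)$ exists and has the same value.
\item The averages $\frac1n\sum_{k=0}^{n-1}\Lcal^k\one_B$ converge in $\Lbb^\infty(A,\mathm)$ to a positive constant.
\end{enumerate}
\end{theorem}

For instance, (iii) holds for every cylinder of a one-sided mixing subshift of finite type with a Gibbs measure. For invertible systems, it says that the Birkhoff averages of $\one_B$ converge uniformly, as for the uniform sets of Hansel and Raoult~\cite{HaR}. It never holds if $\mathm(B)<\mathm(A)=+\infty$.

\smallskip

Our second result applies to every set. As in~\cite{PT21}, let $C(f):=\one_{B^c}S_\varphi f$.

\begin{theorem}\label{thm:MW}
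Let $f\in\Lbb^2(A,\mathm)$ be such that $f\,C(f)$ is integrable. Assume that $F:=\Sigma_Bf$ belongs to $\Lbb^2(B,\mathm)$ and that
\begin{equation}\label{eq:MW}
\sum_{j\geq0}2^{-j/2}\Big\|\sum_{k=0}^{2^j-1}\Lcal_B^kF\Big\|_2<+\infty .
\end{equation}
Then both sides of Equation~\eqref{eq:Inv} exist, and they are equal.
\end{theorem}

Condition~\eqref{eq:MW} is the dyadic form of the Maxwell-Woodroofe condition~\cite{MW,PU}. Nothing is assumed on the return time or on the iterates of $\Lcal$. Theorem~\ref{thm:MW} contains~\cite[Theorem~3.2]{PT21} for the quadratic form~\eqref{eq:GK}. Indeed, the summability of $\Lcal_B^nF$ in two conjugate Lebesgue spaces, assumed there, gives its summability in $\Lbb^2$ by H\"older's inequality, and hence~\eqref{eq:MW}. The first mixing condition includes the existence of $\int_Af\,C(f)\dd\mathm$. The other hypotheses can be removed.

\smallskip

One might hope that Equation~\eqref{eq:Inv} holds as soon as both series converge absolutely. This is false, and Condition~\eqref{eq:MW} cannot be relaxed by any vanishing factor.

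\begin{theorem}\label{thm:Counter}
Let $(A,\mathm,T)$ be the two-sided Bernoulli scheme on four equiprobable symbols, and let $B$ be the union of two cylinders of length one. Let $(a_j)$ be a positive sequence tending to $0$. There exists $f\in\Lbb^2(A,\mathm)$, supported on $B$ and with null integral, such that
\[
\sum_{j\geq0}a_j2^{-j/2}\Big\|\sum_{k=0}^{2^j-1}\Lcal_B^kf\Big\|_2<+\infty,
\]
both Green-Kubo series converge absolutely, $\GK(T;f)=2$, and $\GK(T_B;\Sigma_Bf)=0$.
\end{theorem}

By Theorem~\ref{thm:Sets}, the one-sided scheme admits no such function.

\smallskip

In Section~\ref{sec:Weights} we express both sides of Equation~\eqref{eq:Inv} through one family of weighted quadratic forms. Theorem~\ref{thm:Sets} is proved in Section~\ref{sec:Sets}, together with variants for towers and for $\Lbb^p$ observables. Section~\ref{sec:MW} contains the proof of Theorem~\ref{thm:MW}. Section~\ref{sec:Counter} proves Theorem~\ref{thm:Counter}, and gives a second counterexample in which $f$ is bounded and $\varphi\leq2$.

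\section{Weighted Green-Kubo sums}\label{sec:Weights}

\subsection{General case}

This subsection applies to any $\sigma$-finite measure-preserving system, and in particular to the induced one. Let $Uf:=f\circ T$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $\Lbb^2$. A \emph{weight} is a measurable function $w:A\to[0,1]$. We put $w_n:=\prod_{k<n}w\circ T^k$, so that $(wU)^n=w_nU^n$. For bounded $h$,
\begin{equation}\label{eq:OpNorm}
\norm{hU^n}{\Lbb^2\to\Lbb^2}^2\leq\norm{\Lcal^n(h^2)}{\infty}.
\end{equation}
A function $f\in\Lbb^2$ is \emph{$w$-summable} if $\sum_n\int w_n|f||U^nf|\dd\mathm<+\infty$. In this case, let
\[
Q_w(f):=\int_Af^2\dd\mathm+2\sum_{n\geq1}\int_Aw_n\,f\cdot U^nf\dd\mathm .
\]
We write $Q^B_w$ for the same form built from the induced system.

\begin{lemma}\label{lem:Energy}
Assume that $\sup w<1$. Let $f\in\Lbb^2$ and $u:=(I-wU)^{-1}f$. Then
\begin{equation}\label{eq:Energy}
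Q_w(f)=2\langle f,u\rangle-\norm{f}{2}^2=\int_A(1-w^2)(Uu)^2\dd\mathm,
\end{equation}
so that $Q_w^{1/2}$ is a continuous seminorm on $\Lbb^2$.

\smallskip

For any weight $w$, if $f$ and $g$ are $w$-summable and $f-g=h-Uh$ with $h\in\Lbb^2$, then
\begin{equation}\label{eq:Cobound}
\big|Q_w(f)^{1/2}-Q_w(g)^{1/2}\big|\leq2\norm{\Lcal(1-w)}{\infty}^{1/2}\norm{h}{2}.
\end{equation}
\end{lemma}

\begin{proof}
The first equality in~\eqref{eq:Energy} is the definition of $Q_w$. Its right-hand side is $\norm{u}{2}^2-\norm{u-f}{2}^2=\norm{Uu}{2}^2-\norm{wUu}{2}^2$, which gives the second one.

\smallskip

Still assuming $\sup w<1$, take $f=h-Uh$. Then $\langle f,u\rangle=\langle Uh,Uu-u\rangle=\langle Uh,(1-w)Uu-f\rangle$, while $2\langle Uh,f\rangle+\norm{f}{2}^2=\norm{h}{2}^2-\norm{Uh}{2}^2=0$. Hence
\[
Q_w(f)=2\int_A(1-w)\,Uh\cdot Uu\dd\mathm\leq2\Big(\int_A\Lcal(1-w)\,h^2\dd\mathm\Big)^{1/2}Q_w(f)^{1/2}.
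\]
The triangle inequality now gives~\eqref{eq:Cobound}. For a general weight, apply this to $tw$ and let $t$ increase to $1$.
\end{proof}

Constant weights give the Abel sums of the series~\eqref{eq:GK}.

\begin{lemma}\label{lem:Abel}
Let $f\in\Lbb^2$. Then $\GK(T;f)$ exists if and only if $Q_r(f)$ has a finite limit as the constant $r$ increases to $1$. The two values then coincide.
\end{lemma}

\begin{proof}
Let $D_n:=\norm{S_nf}{2}$. Expanding the squares gives $Q_r(f)=(1-r)^2\sum_{n\geq1}r^{n-1}D_n^2$, which proves the direct implication.

\smallskip

Conversely, assume that $Q_r(f)\to\sigma^2$. The Hardy-Littlewood Tauberian theorem for power series with non-negative coefficients~\cite[Section~XIII.5]{Fel} yields $\sum_{n\leq N}D_n^2=\sigma^2N^2/2+o(N^2)$. We have $|D_{n+j}-D_n|\leq D_j$. Averaging $D_n^2\leq2D_j^2+2D_{n+j}^2$ over $1\leq j\leq n$ shows that $D_n=O(\sqrt n)$. Therefore $D_n$ differs by $O(\sqrt{\eps n})$ from the quadratic mean of $(D_{n+j})_{1\leq j\leq\eps n}$, which is $\sigma\sqrt{(1+\eps/2)n}+o(\sqrt n)$. As $\eps>0$ is arbitrary, $D_n/\sqrt n\to\sigma$.
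\end{proof}

\subsection{Weights and induction}

The Abel sums of each system are weighted sums for the other one.

\begin{lemma}\label{lem:Induce}
Let $r\in(0,1)$.
\begin{enumerate}[(a)]
\item For all $F\in\Lbb^2(B,\mathm)$, we have $Q_r(F\one_B)=Q^B_{r^\varphi}(F)$.
\item Let $w:=r^{\one_B\circ T}$. If $f$ is $w$-summable, then $\Sigma_Bf\in\Lbb^2(B,\mathm)$ and $Q_w(f)=Q_r^B(\Sigma_Bf)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), index the visits to $B$ by their rank instead of their time. For (b), let $F:=\Sigma_Bf$. Two points of an orbit which lie $k$ excursions apart are given the weight $r^k$, so
\[
\Sigma_B\Big(f^2+2f\sum_{n\geq1}w_nU^nf\Big)=F^2+2F\sum_{k\geq1}r^kF\circ T_B^k .
\]
Apply Kac's formula to this identity, first with $|f|$ in place of $f$, and then with $f$.
\end{proof}

\subsection{Reduction to observables supported on \texorpdfstring{$B$}{B}}

The next lemma replaces the mixing conditions of~\cite{PT21}.

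\begin{lemma}\label{lem:Local}
Let $f\in\Lbb^2(A,\mathm)$, with $F:=\Sigma_Bf\in\Lbb^2(B,\mathm)$ and $f\,C(f)\in\Lbb^1(A,\mathm)$. Then $\norm{S_n(f-F\one_B)}{2}^2=o(n)$.
\end{lemma}

\begin{proof}
Write $C:=C(f)$ and $g:=f-F\one_B=C-UC$. Let $H:=C|C|$ and $\gamma:=H-UH$. As $C$ vanishes on $B$,
\[
|\gamma|\leq(|C|+|UC|)|g|\leq2|Cf|+g^2 .
\]
Thus $\gamma$ is integrable. Since $\Sigma_B\gamma=0$, its integral is zero. The inequality $(a-b)^2\leq2\big|a|a|-b|b|\big|$ gives $\norm{S_ng}{2}^2\leq2\norm{S_n\gamma}{1}$.

\smallskip

For a recurrent ergodic system, every bounded solution of $\Lcal h=h$ is constant~\cite[Lemma~1.4]{PT21}. By the Hahn-Banach theorem, $\gamma$ therefore lies in the closure of $(I-U)\Lbb^1$. Hence $\norm{S_n\gamma}{1}=o(n)$.
\end{proof}

\section{Uniform sets and the transfer operator}\label{sec:Sets}

\subsection{Changes of time}

We first compare a weight $e^{-\lambda V}$ with a constant weight. The following proposition holds for any $\sigma$-finite measure-preserving system. Its proof smooths the observable with a resolvent, a device familiar from~\cite{KV,MW}.

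\begin{proposition}\label{prop:Clock}
Let $V\geq0$ be such that $\Lcal V$ is bounded. Let $c>0$ and $\Omega_n(\eps):=\{|S_nV-cn|>\eps n\}$. Assume one of the following:
\begin{enumerate}[(a)]
\item $p=2$, and $\norm{\Lcal^n\one_{\Omega_n(\eps)}}{\infty}\to0$ for all $\eps>0$;
\item $2<p\leq+\infty$, and $\sum_n\mathm(\Omega_n(\eps))^{1-2/p}<+\infty$ for all $\eps>0$.
\end{enumerate}
Let $f\in\Lbb^2\cap\Lbb^p$. Then $f$ is $e^{-\lambda V}$-summable for all small $\lambda>0$. Moreover, $Q_{e^{-\lambda V}}(f)$ has a finite limit as $\lambda\to0$ if and only if $\GK(T;f)$ exists, and the two values then coincide.
\end{proposition}

\begin{proof}
Write $w:=e^{-\lambda V}$ and $\delta_n:=|w_n-e^{-c\lambda n}|\leq1$. For $\eps\leq c/2$, we have $\delta_n\leq\eps\lambda ne^{-c\lambda n/2}$ outside $\Omega_n(\eps)$.

\step{A crude comparison}

We claim that there is a function $\eta(\lambda)\to0$ such that, for small $\lambda$ and all $g\in\Lbb^2\cap\Lbb^p$,
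\begin{equation}\label{eq:Crude}
\sum_{n\geq1}\int_A\delta_n|g||U^ng|\dd\mathm\leq\eta(\lambda)\big(\lambda^{-1}\norm{g}{2}^2+\norm{g}{p}^2\big).
\end{equation}
In particular, such functions $g$ are $w$-summable.

\smallskip

In case (a), let $e_\lambda(n)$ be the norm of $\delta_nU^n$ on $\Lbb^2$. By~\eqref{eq:OpNorm},
\[
e_\lambda(n)^2\leq(\eps\lambda n)^2+\norm{\Lcal^n\one_{\Omega_n(\eps)}}{\infty},
\]
so $e_\lambda(\lceil t/\lambda\rceil)\to0$ for each $t>0$. With $n_0:=\lceil1/(c\lambda)\rceil$, it follows that $\|(wU)^{n_0}\|\leq1/2$ for small $\lambda$. Hence $e_\lambda(n)\leq2^{-\lfloor n/n_0\rfloor}+e^{-c\lambda n}$. By dominated convergence,
\[
\lambda\sum_{n\geq1}e_\lambda(n)=\int_0^\infty e_\lambda(\lceil t/\lambda\rceil)\dd t\longrightarrow0,
\]
which proves~\eqref{eq:Crude}.

\smallskip

In case (b), H\"older's inequality bounds the left-hand side of~\eqref{eq:Crude} by
\[
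\frac{4\eps}{c^2\lambda}\norm{g}{2}^2+\norm{g}{p}^2\sum_{n\geq1}\norm{\delta_n\one_{\Omega_n(\eps)}}{(1-2/p)^{-1}} .
\]
For fixed $\eps$, the last series tends to $0$ with $\lambda$, by dominated convergence. Letting $\eps$ tend to $0$ slowly enough gives~\eqref{eq:Crude}.

\step{Smoothing}

Choose $\theta=\theta(\lambda)\to0$ such that $\eta/\theta\to0$ and $\lambda/\theta\to0$. Let $s:=1-\lambda/\theta$, so that $0<s\leq e^{-c\lambda}$ for small $\lambda$. Put $v:=(I-sU)^{-1}f$ and $g:=(1-s)v$. Then $f-g=s(v-Uv)$ and $\norm{g}{p}\leq\norm{f}{p}$. By~\eqref{eq:Energy},
\[
\norm{v}{2}^2\leq\frac{\theta}{\lambda}Q_s(f),\qquad\norm{g}{2}^2\leq\frac{\lambda}{\theta}Q_s(f).
\]
Both $\Lcal(1-w)$ and $1-e^{-c\lambda}$ are uniformly $O(\lambda)$. By~\eqref{eq:Cobound}, replacing $f$ by $g$ changes $Q_w^{1/2}$ and $Q_{e^{-c\lambda}}^{1/2}$ by $O(\sqrt{\theta Q_s(f)})$. By~\eqref{eq:Crude},
\[
|Q_w(g)-Q_{e^{-c\lambda}}(g)|\leq2\eta\big(\theta^{-1}Q_s(f)+\norm{f}{p}^2\big).
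\]
Setting $K(\lambda):=\sup\{Q_r(f)^{1/2}:\ 0\leq r\leq e^{-c\lambda}\}<+\infty$, we obtain
\begin{equation}\label{eq:Compare}
\big|Q_{e^{-\lambda V}}(f)^{1/2}-Q_{e^{-c\lambda}}(f)^{1/2}\big|\leq o(1)\,(1+K(\lambda)).
\end{equation}

If $\GK(T;f)$ exists, then $K$ is bounded. If instead $Q_{e^{-\lambda V}}(f)$ converges, then~\eqref{eq:Compare} gives $Q_{e^{-c\lambda}}(f)^{1/2}\leq M+K(\lambda)/2$ for some $M$ and all $\lambda\leq\lambda_0$. Thus $K(\lambda)\leq\max\{K(\lambda_0),2M\}$, and $K$ is bounded again. In both cases, \eqref{eq:Compare} and Lemma~\ref{lem:Abel} conclude the proof.
\end{proof}

\subsection{Characterization of the sets}

The implication (i)~$\Rightarrow$~(ii) of Theorem~\ref{thm:Sets} is immediate. We turn to the two others.

\begin{proof}[Proof of (iii) $\Rightarrow$ (i)]
Let $c$ be the limit in (iii), $V:=\one_B\circ T$ and $\chi:=V-c$. Then $\Lcal V=\one_B$, and $\|\sum_{k=1}^j\Lcal^k\chi\|_\infty=o(j)$. Using $\Lcal(g\,Uh)=h\,\Lcal g$, we find that, uniformly on $A$,
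\[
\Lcal^n\big((S_n\chi)^2\big)=\sum_{j=0}^{n-1}\Lcal^{n-j}\Big(\chi^2+2\chi\sum_{k=1}^j\Lcal^k\chi\Big)=o(n^2).
\]
By Chebyshev's inequality, Hypothesis (a) of Proposition~\ref{prop:Clock} holds. By Lemma~\ref{lem:Induce}(b), every $f\in\Lbb^2$ satisfies $\Sigma_Bf\in\Lbb^2$ and $Q_{e^{-\lambda V}}(f)=Q^B_{e^{-\lambda}}(\Sigma_Bf)$ for small $\lambda$. It remains to apply Lemma~\ref{lem:Abel} to the induced system.
\end{proof}

For the converse, we put the whole variance of an observable on rare pieces of orbits, along which $B$ is visited with a frequency that we choose. Sums of functions carried by thin Rokhlin towers are a classical source of counterexamples; see for instance~\cite{DV}.

\begin{proof}[Proof of (ii) $\Rightarrow$ (iii)]
If the system is a finite cycle, (iii) holds. Otherwise, by recurrence and ergodicity, it is aperiodic and $\mathm$ has no atom. Then, given $N$, every set of positive measure contains a set $E$ of arbitrarily small positive measure with $E\cap T^{-j}E=\emptyset$ for $1\leq j\leq N$. To see this, note that the sets $O\setminus\bigcup_{j=1}^NT^{-j}O$, with $O$ in a countable basis of the topology, cover almost all of $A$.

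\smallskip

Let $M_n:=\frac1n\sum_{k<n}\Lcal^k$. By subadditivity and superadditivity respectively, the limits
\[
b_+:=\lim_n\Esup M_n\one_B,\qquad b_-:=\lim_n\Einf M_n\one_B
\]
exist. We have to prove that $0<b_-=b_+$. If $\beta$ is a finite convex combination of the functions $\Lcal^j\one_B$, then $M_n\beta-M_n\one_B\to0$ uniformly, so
\begin{equation}\label{eq:Beta}
\Esup\beta\geq b_+,\qquad\Einf\beta\leq b_- .
\end{equation}

\step{Building blocks}

Let $\psi(t):=(1-|t-1|)_+$. For $\ell\geq1$, put
\[
\nu_\ell:=\frac1\ell\sum_{j}\psi(j/\ell)^2\in[2/3,1],\qquad\beta_\ell:=\frac1{\ell\nu_\ell}\sum_{j=0}^{2\ell}\psi(j/\ell)^2\Lcal^j\one_B .
\]
We choose sets $E_\ell^\pm$ of positive finite measure, by induction on $\ell$, and define
\[
G_\ell^\pm:=\frac1{\sqrt{\ell\,\mathm(E_\ell^\pm)}}\sum_{j=0}^{2\ell}\psi(j/\ell)\,\one_{E_\ell^\pm}\circ T^j,\qquad\text{so that}\quad\norm{G_\ell^\pm}{1}=\sqrt{\ell\,\mathm(E_\ell^\pm)} .
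\]
By~\eqref{eq:Beta}, and by shrinking the sets successively, we can ensure the following.
\begin{itemize}
\item $\beta_\ell\geq b_+-4^{-\ell}$ on $E_\ell^+$, and $\beta_\ell\leq b_-+4^{-\ell}$ on $E_\ell^-$.
\item The time of the $4\ell^2$-th visit to $B$ after time $0$ is a constant $t_\ell^\pm\geq4\ell^2$ on $E_\ell^\pm$, and $E_\ell^\pm\cap T^{-j}E_\ell^\pm=\emptyset$ for $1\leq j\leq t_\ell^\pm+2\ell$.
\item $\norm{G_\ell^\pm}{1}\big(1+\sum_{\ell'<\ell}(\norm{G_{\ell'}^+}{\infty}+\norm{G_{\ell'}^-}{\infty})\big)\leq2^{-\ell}$.
\end{itemize}
The first two properties give $\norm{G_\ell^\pm}{2}^2=\nu_\ell$, $\norm{G_\ell^\pm-UG_\ell^\pm}{2}^2=2/\ell^2$, and
\begin{equation}\label{eq:Mass}
\int_B(G_\ell^+)^2\dd\mathm\geq\nu_\ell b_+-4^{-\ell},\qquad\int_B(G_\ell^-)^2\dd\mathm\leq\nu_\ell b_-+4^{-\ell}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Disjoint}
G_\ell^\pm\cdot G_\ell^\pm\circ T_B^k=0\quad\text{on }B,\qquad2\ell\leq k\leq4\ell^2 .
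\end{equation}
Indeed, if $G_\ell^\pm(x)\neq0$, the orbit of $x$ hits $E_\ell^\pm$ before time $2\ell$. The point $T_B^kx$ comes after this hit, and at most $t_\ell^\pm$ steps later. It therefore cannot hit $E_\ell^\pm$ within $2\ell$ steps.

\smallskip

For each $\ell$, let $G_\ell$ be one of $G_\ell^+$ and $G_\ell^-$. Put $G:=\sum_\ell G_\ell\in\Lbb^1$ and $f:=G-UG$. Then $f$ is integrable with null integral, and $\Sigma_Bf=G-G\circ T_B$. Let $R$ be either $T^n$, acting on $A$, or $T_B^n$, acting on $B$. For $\ell'<\ell$,
\[
|\langle G_\ell-G_\ell\circ R,\,G_{\ell'}-G_{\ell'}\circ R\rangle|\leq4\norm{G_\ell}{1}\norm{G_{\ell'}}{\infty}.
\]
By the third property, whenever the series below is finite, $G-G\circ R$ belongs to $\Lbb^2$ and
\begin{equation}\label{eq:Orth}
\Big|\norm{G-G\circ R}{2}^2-\sum_\ell\norm{G_\ell-G_\ell\circ R}{2}^2\Big|\leq8 .
\end{equation}

\step{The variance for the initial system}

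Let
\[
d_\ell(n):=\frac1\ell\sum_{j\in\Z}\big(\psi(j/\ell)-\psi((j-n)/\ell)\big)^2\leq\min\{4,2n^2/\ell^2\}.
\]
If $4\ell^2\geq n$, then $\norm{G_\ell-U^nG_\ell}{2}^2=d_\ell(n)$. Otherwise, both numbers lie in $[0,4]$. By~\eqref{eq:Orth}, $f\in\Lbb^2$ and $\norm{S_nf}{2}^2=\sum_\ell d_\ell(n)+O(\sqrt n)$. By dominated convergence,
\[
\frac1n\sum_\ell d_\ell(n)=\int_0^\infty d_{\lceil ny\rceil}(n)\dd y\longrightarrow\kappa:=\int_0^\infty\!\!\int_\R\big(\psi(t)-\psi(t-1/y)\big)^2\dd t\dd y\in(0,+\infty).
\]
Thus $\GK(T;f)=\kappa$ for every choice of the signs.

\step{The case $b_-=0$}

Take $G_\ell=G_\ell^-$ for all $\ell$. By~\eqref{eq:Mass}, $G_{|B}\in\Lbb^2(B,\mathm)$. Hence $\GK(T_B;\Sigma_Bf)=0\neq\kappa$, which contradicts (ii).

\step{The case $0<b_-<b_+$}

We first show that $\Sigma_B$ is bounded from $\Lbb^2(A,\mathm)$ to $\Lbb^2(B,\mathm)$. Let $w:=\one_{B^c}\circ T$, and choose $n$ with $\Einf M_n\one_B>0$. Since $w_n\leq1-\frac1nS_n(\one_B\circ T)$, we have $\Lcal^nw_n\leq1-M_n\one_B$. By~\eqref{eq:OpNorm}, $\|(wU)^n\|<1$. As $\Sigma_B=\sum_{k\geq0}(wU)^k$ on $B$, the claim follows. Consequently,
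\begin{equation}\label{eq:Far}
\norm{G_\ell^\pm-G_\ell^\pm\circ T_B^k}{\Lbb^2(B)}^2\leq\min\{4,\ 2\|\Sigma_B\|^2k^2/\ell^2\}.
\end{equation}

Let $n_i:=4^{i^2}$. Let $G$ be built with the sign $-$ for all $\ell$. Let $G'$ be built with the sign $+$ for $\ell\in\bigcup_i(n_i,2n_i]$, and with the sign $-$ otherwise. Take $k:=4n_i$, and compare the two series in~\eqref{eq:Orth} for $R=T_B^k$. By~\eqref{eq:Far}, the indices $\ell\leq2n_{i-1}$ and $\ell>n_{i+1}$ contribute $O(n_{i-1}+n_i^2/n_{i+1})=o(n_i)$ to their difference. For $\ell\in(n_i,2n_i]$, Equation~\eqref{eq:Disjoint} shows that the terms are $2\int_B(G_\ell^\pm)^2\dd\mathm$. By~\eqref{eq:Mass},
\[
\norm{G'-G'\circ T_B^k}{\Lbb^2(B)}^2-\norm{G-G\circ T_B^k}{\Lbb^2(B)}^2\geq\tfrac13(b_+-b_-)k-o(k).
\]
By (ii), both terms on the left are $\kappa k+o(k)$. This is a contradiction.
\end{proof}

\subsection{Application to towers and to large deviations}

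Proposition~\ref{prop:Clock} also applies to some sets which do not satisfy (iii), with integrability conditions on $f$ only.

\begin{corollary}\label{cor:Tower}
Assume that $\mathm(A)<+\infty$, and that there exists $M$ such that $\Lcal_B^n\one_Y\leq M\mathm(Y)$ for all $n\geq1$ and all $Y\in\sigma(\varphi,\ldots,\varphi\circ T_B^{n-1})$. Let $f\in\Lbb^2$, with $\Sigma_Bf\in\Lbb^2$ and $f\,C(f)\in\Lbb^1$. Then the Green-Kubo formula of $f$ is invariant under induction on $B$.
\end{corollary}

The bound on $\Lcal_B^n\one_Y$ holds when $T_B$ is Gibbs-Markov and $\varphi$ is constant on the elements of the Markov partition.

\begin{proof}
Apply Proposition~\ref{prop:Clock} to the induced system, with $V:=\varphi$ and $c:=\mathm(A)/\mathm(B)$. We have $\Lcal_B\varphi\leq M\mathm(A)$, and (a) follows from Birkhoff's theorem. Conclude with Lemmas~\ref{lem:Abel}, \ref{lem:Induce}(a) and~\ref{lem:Local}.
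\end{proof}

\begin{corollary}\label{cor:LD}
Assume that $\mathm(A)=1$. Let $2<p\leq+\infty$, and assume that, for all $\eps>0$,
\[
\sum_{n\geq1}\mathm\big(|S_n\one_B-n\mathm(B)|>\eps n\big)^{1-2/p}<+\infty .
\]
Then the Green-Kubo formula of every $f\in\Lbb^p$ is invariant under induction on $B$.
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop:Clock}(b) with $V:=\one_B\circ T$, and then Lemmas~\ref{lem:Abel} and~\ref{lem:Induce}(b).
\end{proof}

In particular, large deviations in $O(n^{-\beta})$ are enough if $\beta(1-2/p)>1$. Proposition~\ref{prop:Bounded} shows that this threshold is optimal for every $p$.

\section{Poisson equation and the Maxwell-Woodroofe condition}\label{sec:MW}

\subsection{A bound uniform in the weight}

When the return time is not integrable, the weight $r^\varphi$ cannot in general be compared with a constant. We rely instead on an inequality valid for all weights, in any $\sigma$-finite measure-preserving system. The proof uses an auxiliary function of two variables, in the manner of Burkholder~\cite{Bur}.

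\begin{proposition}\label{prop:Uniform}
Let $g\in\Lbb^2$ and $F:=(I-\Lcal)g$. For every weight $w$ with $\sup w<1$,
\begin{gather}
Q_w(F)\leq40\norm{g}{2}\norm{F}{2},\label{eq:Forty}\\
\big|Q_w(F)-\norm{g}{2}^2+\norm{\Lcal g}{2}^2\big|\leq2\norm{\sqrt{1-w}\,g}{2}Q_w(F)^{1/2}.\label{eq:Limit}
\end{gather}
\end{proposition}

\begin{proof}
Let $u:=(I-wU)^{-1}F$, and
\[
d^2:=\norm{g}{2}^2-\norm{\Lcal g}{2}^2=\norm{g-U\Lcal g}{2}^2\leq2\norm{g}{2}\norm{F}{2}.
\]
We have $\langle F,u\rangle=\langle g,u-Uu\rangle=\langle g,F-(1-w)Uu\rangle$ and $2\langle g,F\rangle-\norm{F}{2}^2=d^2$. By~\eqref{eq:Energy},
\begin{equation}\label{eq:X}
Q_w(F)=d^2-2X,\qquad X:=\int_A(1-w)\,g\cdot Uu\dd\mathm .
\end{equation}
The Cauchy-Schwarz inequality and~\eqref{eq:Energy} give~\eqref{eq:Limit}.

\smallskip

For $a\geq0$ and $t\in\R$, let $\Theta(a,t):=\frac12\big(t^2-(|t|-a)_+^2\big)\in[0,t^2/2]$. Then
\[
\partial_a\Theta=(|t|-a)_+,\qquad\partial_t\Theta=\sgn(t)\min\{|t|,a\}.
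\]
Both derivatives are bounded in absolute value by $|t|$. The first is non-negative and non-increasing in $a$. The second is non-decreasing and $1$-Lipschitz in $t$.

\smallskip

Now take $a:=|u|/4$. Since $a\leq wUa+|F|/4$,
\begin{equation}\label{eq:B1}
\Theta(a,g)\leq\Theta(wUa,g)+\tfrac14|gF|\leq\Theta(Ua,g)-(1-w)\,Ua\,(|g|-Ua)_++\tfrac14|gF| .
\end{equation}
Expand $\Theta(Ua,\cdot)$ at the point $U\Lcal g$. The first-order coefficient is $U[\partial_t\Theta(a,\Lcal g)]$, which is orthogonal to $g-U\Lcal g$. Using then the convexity in $t$, we get
\begin{equation}\label{eq:B2}
\int_A\Theta(Ua,g)\dd\mathm\leq\int_A\Theta(a,\Lcal g)\dd\mathm+\frac{d^2}2\leq\int_A\Theta(a,g)\dd\mathm+\norm{\Lcal g}{2}\norm{F}{2}+\frac{d^2}2 .
\end{equation}
Integrate~\eqref{eq:B1}, insert~\eqref{eq:B2}, and cancel the finite integral of $\Theta(a,g)$. This yields
\[
\int_A(1-w)\,Ua\,(|g|-Ua)_+\dd\mathm\leq\tfrac94\norm{g}{2}\norm{F}{2}.
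\]
As $|Uu|=4Ua$ and $|g|\leq(|g|-Ua)_++Ua$, it follows that
\[
|X|\leq9\norm{g}{2}\norm{F}{2}+\frac14\int_A(1-w)(Uu)^2\dd\mathm\leq9\norm{g}{2}\norm{F}{2}+\frac14Q_w(F).
\]
By~\eqref{eq:X}, $Q_w(F)\leq20\norm{g}{2}\norm{F}{2}+Q_w(F)/2$, which is~\eqref{eq:Forty}.
\end{proof}

\subsection{Invariance under induction}

We now approximate $F$ by functions for which the Poisson equation has a solution. This way of using~\eqref{eq:MW} is standard~\cite{PU,Cun}.

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Let $V_n:=\sum_{k<n}\Lcal_B^k$ and $\alpha_j:=2^{-j/2}\norm{V_{2^j}F}{2}$. For $n=2^j$, let
\[
F_j:=\frac{V_nF}{n}-\frac{V_{2n}F}{2n}=\frac{(I-\Lcal_B^n)V_nF}{2n}=(I-\Lcal_B)g_j,\qquad g_j:=\frac{V_n^2F}{2n}.
\]
Then $\norm{g_j}{2}\leq\norm{V_nF}{2}/2$ and $\norm{F_j}{2}\leq\norm{V_nF}{2}/n$. By~\eqref{eq:Forty}, $Q_w^B(F_j)\leq20\alpha_j^2$ for every weight $w$ with $\sup w<1$.

\smallskip

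By~\eqref{eq:MW}, $F=\sum_{j\geq0}F_j$ in $\Lbb^2$. Put $h_J:=\sum_{j<J}g_j$. Since $(Q^B_w)^{1/2}$ is a continuous seminorm,
\begin{equation}\label{eq:Tail}
\big|Q_w^B(F)^{1/2}-Q_w^B((I-\Lcal_B)h_J)^{1/2}\big|\leq\sqrt{20}\sum_{j\geq J}\alpha_j ,
\end{equation}
uniformly in $w$.

\smallskip

Take either $w=r$ or $w=r^\varphi$, and let $r$ increase to $1$. In both cases $w\to1$ almost everywhere. By~\eqref{eq:Forty}, \eqref{eq:Limit} and dominated convergence,
\[
Q_w^B((I-\Lcal_B)h_J)\longrightarrow\norm{h_J}{2}^2-\norm{\Lcal_Bh_J}{2}^2 .
\]
The limit is the same in both cases. By~\eqref{eq:Tail}, $Q_r^B(F)$ and $Q_{r^\varphi}^B(F)$ therefore converge to a common finite limit. By Lemmas~\ref{lem:Abel} and~\ref{lem:Induce}(a), $\GK(T_B;F)$ and $\GK(T;F\one_B)$ exist and are equal. Lemma~\ref{lem:Local} allows us to replace $F\one_B$ by $f$.
\end{proof}

\begin{remark}[Bilinear forms]
Condition~\eqref{eq:MW} and the conclusion of Lemma~\ref{lem:Local} are stable under sums. By polarization, the bilinear Green-Kubo form is thus invariant for any two functions satisfying the hypotheses of Theorem~\ref{thm:MW}. The pairs in $\Lbb^p\times\Lbb^{p'}$ with $p\neq2$ and the degree $3$ invariant, which are also studied in~\cite{PT21}, are not treated here.
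\end{remark}

\section{Failure of the invariance}\label{sec:Counter}

\subsection{A Bernoulli scheme}

The observable we construct is a sum of patterns, each made of a positive part and a negative part of equal mass. The two parts are adjacent for $T_B$. For $T$, an excursion separates them.

\begin{proof}[Proof of Theorem~\ref{thm:Counter}]
Write $A=(\{0,1\}\times\{-1,1\})^\Z$, with coordinates $(x_n,\epsilon_n)$, and $B=\{x_0=0\}$. The numbers $\tilde a_i:=\sum_ja_j2^{-|i-j|/2}$ tend to $0$. For $k\geq1$, let $J_k:=2^k$, and choose integers $I_k\geq1$ such that
\[
I_{k+1}\geq I_k+J_k+k,\qquad\tilde a_i\leq2^{-k}\quad\text{for all }i>I_k .
\]
Let $N_k:=2^{I_k+J_k}$, and define a probability vector on $[0,N_k)\cap\Z$ by
\[
P_k:=\frac1{J_k}\sum_{i=I_k+1}^{I_k+J_k}2^{-i}\one_{[0,2^i)} .
\]
Let $X$, $X'$ be independent with law $P_k$. Let $\rho_k$ be the law of $|X-X'|$, and $\pi_k$ the law of $1+X+X'$. As $P_k$ is non-increasing on $\N$, the law $\rho_k$ is unimodal. Also, $\max\rho_k\leq2\max P_k\leq2^{-I_k}$. For $t\geq0$, put
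\[
\theta_{k,t}(j):=P_k(-1-j)-P_k(j-t),\qquad c_{k,t}(n):=\sum_{j\in\Z}\theta_{k,t}(j)\theta_{k,t}(j+n).
\]

\step{The observable}

Let $W_{k,t}$ be the event that $x_j=1$ for $0\leq j<t$, and $x_j=0$ for $-N_k\leq j<0$ and for $t\leq j<t+N_k$. Choose an injection $(k,t)\mapsto\iota(k,t)\in\N^*$, and let
\[
\xi_{k,t}:=\mathm(W_{k,t})^{-1/2}\one_{W_{k,t}}\,\epsilon_0\,\epsilon_{\iota(k,t)},\qquad f:=\sum_{k,t}\sqrt{\rho_{k+1}(t)}\sum_{j\in\Z}\theta_{k,t}(j)\,\xi_{k,t}\circ T^{-j}.
\]
The functions $\xi_{k,t}\circ T^{-j}$ involve distinct products of signs. They are thus centered and orthonormal, and they remain orthogonal conditionally on $(x_n)_{n\in\Z}$. Hence $\norm{f}{2}^2=2\sum_k\rho_k(0)<+\infty$, and $f$ has null integral. It is supported on $B$ by the choice of $W_{k,t}$.

\smallskip

For any event $Y$ depending only on $(x_n)$,
\[
\int_Yf\cdot U^nf\dd\mathm=\sum_{k,t}\rho_{k+1}(t)\sum_j\theta_{k,t}(j)\theta_{k,t}(j+n)\,\mathm(Y\mid T^jW_{k,t}).
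\]
First take $Y=A$. Then take for $Y$ the subset of $B$ on which the $q$-th return occurs at time $n$, and sum over $n$. For the non-zero terms, this event is determined by the word defining $W_{k,t}$, and counting returns amounts to erasing the $t$ ones. We obtain
\begin{equation}\label{eq:Corr}
\int_Af\cdot U^nf\dd\mathm=\sum_{k,t}\rho_{k+1}(t)c_{k,t}(n),\qquad\int_Bf\cdot f\circ T_B^q\dd\mathm=\sum_kc_{k,0}(q).
\end{equation}

\step{The induced system}

We have $\theta_{k,0}=J_k^{-1}\sum_{i=I_k+1}^{I_k+J_k}h_i$, where $h_i:=2^{-i}(\one_{[-2^i,0)}-\one_{[0,2^i)})$. The total variation of $h_i$ is $4\cdot2^{-i}$. Its primitive $H_i(j):=\sum_{j'\leq j}h_i(j')$ takes its values in $[0,1]$ and has sum $2^i$. By summation by parts, the cross-correlation of $h_i$ and $h_{i'}$ has $\ell^1$ norm at most $4\cdot2^{-|i-i'|}$. Hence $\norm{c_{k,0}}{\ell^1(\Z)}\leq12/J_k$, while $\sum_{q\in\Z}c_{k,0}(q)=(\sum_j\theta_{k,0}(j))^2=0$. By~\eqref{eq:Corr}, the Green-Kubo series of $T_B$ converges absolutely, and its sum is $0$.

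\smallskip

Since $T_B$ is invertible, \eqref{eq:Corr} also gives
\[
\Big\|\sum_{q<n}\Lcal_B^qf\Big\|_2^2=\sum_k\norm{\one_{[0,n)}*\theta_{k,0}}{\ell^2}^2 .
\]
The norm $\|\one_{[0,2^j)}*h_i\|_{\ell^2}$ is at most $\min\{2^j\norm{h_i}{\ell^2},2\norm{H_i}{\ell^2}\}\leq2\cdot2^{j/2}2^{-|i-j|/2}$. Therefore
\[
\sum_ja_j2^{-j/2}\Big\|\sum_{q<2^j}\Lcal_B^qf\Big\|_2\leq\sum_k\frac2{J_k}\sum_{i=I_k+1}^{I_k+J_k}\tilde a_i\leq2 .
\]

\step{The initial system}

We have $c_{k,t}(0)=2\rho_k(0)$, and $c_{k,t}(n)=\rho_k(n)-\pi_k(n-t)$ for $n\geq1$. By~\eqref{eq:Corr}, the Green-Kubo series of $T$ is $2\sum_{n\geq0}c(n)$, where, pointwise,
\[
c=\sum_{k\geq1}(\rho_k-\rho_{k+1}*\pi_k)=\rho_1+\sum_{k\geq1}(\rho_{k+1}-\rho_{k+1}*\pi_k).
\]
The rearrangement is valid because $\sum_k\max\rho_k<+\infty$. The total variation of $\rho_{k+1}$ is at most $2\cdot2^{-I_{k+1}}$, and $\pi_k$ is supported on $[1,2N_k]$. Thus
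\[
\norm{\rho_{k+1}-\rho_{k+1}*\pi_k}{\ell^1}\leq4N_k2^{-I_{k+1}}\leq2^{2-k}.
\]
Each of these differences has sum $0$. Hence $c$ is absolutely summable, and $\sum_nc(n)=\sum_n\rho_1(n)=1$.
\end{proof}

\subsection{A bounded observable and a bounded return time}

The failure of Equation~\eqref{eq:Inv} does not require large values of $f$, nor long excursions.

\begin{proposition}\label{prop:Bounded}
Let $\beta\geq1$. There exist an ergodic probability-preserving system, a set $B$ with $\varphi\leq2$, and a function $f$ supported on $B$ with null integral, such that:
\begin{itemize}
\item both Green-Kubo series converge absolutely, and $\GK(T;f)>\GK(T_B;\Sigma_Bf)$;
\item $\mathm(|S_n\one_B-n\mathm(B)|>\eps n)=O(n^{-\beta})$ for all $\eps>0$;
\item $f\in\Lbb^p$ for all finite $p\geq2$ with $\beta(1-2/p)<1$, and $|f|\leq1$ if $\beta=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider a Bernoulli scheme whose symbols are pairs $(\ell,\epsilon)\in\N^*\times\{-1,1\}$. The sign $\epsilon$ is symmetric and independent of $\ell$, and the probability of $\ell$ is proportional to $\ell^{-2-\beta}$. Let $A$ be the tower of height $4\ell$ over this scheme, with levels numbered from $0$. Each level of the column $\ell$ has measure $Z^{-1}\ell^{-2-\beta}$, for a normalizing constant $Z$.

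\smallskip

Let $B$ be the complement of the levels $\ell+1,\ell+3,\ldots,3\ell-1$. Let $f:=\epsilon\,\ell^{(\beta-1)/2}$ on the levels in $[0,\ell)$, let $f:=-\epsilon\,\ell^{(\beta-1)/2}$ on the levels in $[3\ell,4\ell)$, and let $f:=0$ elsewhere. The third property is immediate. Three quarters of the levels of each column lie in $B$, so $\one_B-3/4=g-Ug$ for a function $g$ with $|g|\leq\ell$ on the column $\ell$. The second property follows from $\mathm(|g|>t)=O(t^{-\beta})$.

\smallskip

Let $\Lambda(t):=(1-|t|)_+$ and $\Gamma_d(t):=2\Lambda(t)-\Lambda(t-d)-\Lambda(t+d)$. Since the signs are independent, only pairs of points in the same passage through a column contribute to the correlations. The two blocks on which $f\neq0$ start $3\ell$ steps apart for $T$, and $2\ell$ steps apart for $T_B$. The correlations are therefore $Z^{-1}c_3(n)$ for $T$ and $Z^{-1}c_2(n)$ for $T_B$, where
\[
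c_d(n):=\sum_{\ell\geq1}\ell^{-2}\Gamma_d(n/\ell).
\]
The function $\phi_d(y):=y^{-2}\Gamma_d(1/y)$ has bounded variation on $(0,+\infty)$, and its integral is $\int_0^\infty\Gamma_d=0$. Comparing a Riemann sum with this integral gives $c_d(n)=n^{-2}\sum_\ell\phi_d(\ell/n)=O(n^{-2})$. Both series thus converge absolutely. Finally, $c_3(0)=c_2(0)$, and
\[
\sum_{n=1}^N(c_3(n)-c_2(n))=\sum_{\ell\geq1}\ell^{-2}\sum_{N-\ell<n\leq N}\Lambda(n/\ell-2)\geq\sum_{N/3\leq\ell\leq N/2}\frac{\ell-1}{2\ell^2}.
\]
The right-hand side tends to $\frac12\ln(3/2)>0$.
\end{proof}

\begin{remark}[The condition on the excursions]
Induce the same function on the base of the tower. The induced observable vanishes, so~\eqref{eq:MW} holds, and yet $\GK(T;f)>0$. The integrability of $f\,C(f)$ therefore cannot be omitted from Theorem~\ref{thm:MW}.
\end{remark}

\begin{remark}[A weaker form of invariance]
One may ask only that Equation~\eqref{eq:Inv} hold whenever both sides exist. The proof of Theorem~\ref{thm:Sets} shows that even this fails if $b_-=0$, and so for every set of finite measure in a system of infinite measure. By Proposition~\ref{prop:Bounded}, it can also fail if $b_->0$. We do not have a characterization of the sets with this weaker property.
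\end{remark}

\end{document}
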